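# Collapse of the Nodal Domain Distribution for a Weakly Nonintegrable Two-Dimensional Anharmonic Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nodal domain statistics of the coupled quartic oscillator is discontinuous at the separable point. Let $N_i$ be the number of nodal domains of the $i$th eigenfunction. Without coupling, the high-energy mean of $N_i/i$ is about 0.365. We show that for every $\epsilon>0$, every sufficiently small nonzero coupling and almost every mass ratio, $N_i\le\epsilon i$ outside a set of levels of upper density at most $\epsilon$. The coupling is held fixed as the energy tends to infinity. Most eigenfunctions belong to a single invariant torus. Over the torus they consist of two real waves of unequal amplitude, and in the rest of the allowed region a tunneling estimate leaves room for few nodal domains.

## I. INTRODUCTION

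The number of nodal domains distinguishes separable from chaotic quantum systems. It was shown in Ref. [1] that $N_i/i$ has a limiting distribution with positive mean for separable systems. For chaotic ones, the percolation model of Ref. [2] predicts concentration near 0.06.

The transition between these cases was studied by Aiba and Suzuki [3] for a quartic oscillator with coupling $k$. Over 1000 levels they found that the mean of $N_i/i$ falls from 0.37 at $k=0$ to 0.049 at $k=0.1$, and then slowly rises. They attributed the fall to correlated avoided crossings of nodal lines, using a heuristic first-order argument. At fixed $k$, first-order perturbation theory fails for high levels, so the fate of this effect in the high-energy limit was left open.

The rigorous results known to us do not detect the effect. Pleijel's theorem for Schrödinger operators [4] gives $\limsup N_i/i\le0.69\ldots$, regardless of the coupling. Semicontinuity of the nodal count [5] and the opening of a nodal crossing [6] have been established for a fixed level. Tori of KAM systems carry quasimodes [7], and Refs. [8,9] relate these to eigenfunctions by dimension counting and by variation of a parameter. We use both ideas. However, even an approximation to all orders in Planck's constant says nothing about nodal domains where the eigenfunction is exponentially small, and this happens in a substantial part of the classically allowed region.

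In the present paper we prove that, at fixed small coupling, the distribution of $N_i/i$ is concentrated arbitrarily close to zero. Section II describes the model and the semiclassical tools. The theorem is stated and proved in Sec. III, and Sec. IV is a summary. The longer proofs are given in the Appendices.

## II. MODEL AND SEMICLASSICAL PROCEDURE

### A. Model

The Hamiltonian of Ref. [3] is
$$H=\tfrac12(p_x^2+\alpha p_y^2)+\tfrac12(x^4+y^4)-kx^2y^2 .$$
We let $\alpha$ range over a fixed compact interval $\mathcal A\subset(0,\infty)$. The substitution $(x,y)\to h^{-1/3}(x,\sqrt\alpha\,y)$ turns $2h^{4/3}H$ into
$$P=-h^2\Delta+V,\qquad V=x^4+\alpha^2y^4-\kappa x^2y^2,\qquad \kappa=2\alpha k. \tag{1}$$
We study the eigenvalues $E\le1$ of $P$ as $h\to0$, and write $\lambda=|\kappa|^{1/2}$.

Lattice vectors are measured in the $\ell^1$ norm. A number $\sigma<\pi/2$ will be fixed in Sec. III A. The symbol $\sigma'$ denotes a number in $(\sigma,\pi/2)$ which may be decreased finitely many times. "The strip" means $|\mathrm{Im}\,\theta_1|,|\mathrm{Im}\,\theta_2|\le\sigma'$. Unless stated otherwise, constants $c,C>0$ are independent of $k$ and $h$.

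### B. The one-dimensional oscillator

The oscillator $p^2+x^4$ with action $I$ has energy $e(I)\propto I^{4/3}$ and turning point $a=e^{1/4}$. As a function of the angle $\theta$, the coordinate $x$ is a lemniscatic cosine, holomorphic for $|\mathrm{Im}\,\theta|<\pi/2$. It maps $0<\mathrm{Im}\,\theta<\pi/2$ (mod $2\pi$) conformally onto the plane cut along $[-a,a]$ and $\pm i[a,\infty)$.

Let $s(z,I)=\mathrm{Im}\,\theta$, extended continuously to the cuts. It depends only on $z/a$, and by the maximum principle it is nondecreasing along rays. Hence it is nonincreasing in $I$. For $\mathrm{Re}\,z\ge0$ put
$$\zeta(z,e)=-\int_a^z\sqrt{t^4-e}\,dt,\qquad \Phi(z,I)=\mathrm{Re}\,\zeta(z,e(I)),$$
and extend $\Phi$ as an even function. Then $\Phi=0$ on $[-a,a]$, and
$$\partial_I\Phi=s,\qquad \Delta\Phi=2\sqrt{e-x^4}\;\delta_{[-a,a]}\quad\text{in }|\mathrm{Im}\,z|<a. \tag{2}$$

We label the eigenvalues $e_\mu$ and normalized eigenfunctions $\phi_\mu$ of $-h^2\partial_x^2+x^4$ by $\mu=\frac12,\frac32,\dots$, with $\phi_\mu>0$ near $+\infty$. Complex WKB theory [10] gives
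$$|\phi_\mu(z)|\le C(\mu/h)^Ce^{\Phi(z,h\mu)/h},\qquad z\in\mathbb C. \tag{3}$$

**Lemma 1.** *The elements $X_{\mu'\mu}=\langle\phi_{\mu'},x^2\phi_\mu\rangle$ satisfy*
$$|X_{\mu'\mu}|\le C(e_\mu e_{\mu'})^{1/4}e^{-\sigma'|\mu-\mu'|}. \tag{4}$$
*For each $I_0>0$ and each parity there are $\rho>0$ and holomorphic functions on $|I-I_0|<\rho$,*
$$e(I;h)=e(I)+O(h^2),\qquad X_j(I;h)=\widehat{x^2}_j(I)+O(h^2e^{-\sigma'|j|})\quad(|hj|\le\rho),$$
*such that $e_\mu=e(h\mu;h)$ and $X_{\mu+j,\mu}=X_j(h\mu+hj/2;h)+O(e^{-c/h-\sigma'|j|})$. Here $\widehat{x^2}_j$ is the $j$th Fourier coefficient of the classical $x^2$.*

The proof is in Appendix A. The $y$ oscillator is a dilate of the $x$ oscillator.

### C. Invariant tori and adapted bases

In action-angle variables the classical Hamiltonian is
$$\mathcal H=D(I)-\kappa x^2y^2,\qquad D(I)=e(I_1)+\alpha^{2/3}e(I_2),$$
and $D$ has a nondegenerate Hessian. Fix a compact set of frequencies $\omega$, defined by bounds on $|\omega|$ and by conditions on $\omega_1/\omega_2$ which ensure $\omega_1,\omega_2\geq c$ and $|\omega\cdot j|\ge c|j|^{-2}$ for $j\in\mathbb Z^2\setminus\{0\}$.

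We use the KAM theorem in the following form. For small $\kappa$ there are invariant tori
$$I=J_\omega+\nabla S_\omega(\theta),$$
of energy $E_\omega$, on which $\vartheta=\theta+\psi_\omega(\theta)$ advances with velocity $\omega$. The functions $S_\omega,\psi_\omega$ are holomorphic in the strip. They, and the deviations of $J_\omega,E_\omega$ from their unperturbed values, are $O(\lambda)$, and so are their Lipschitz constants in $\omega$.

This is Theorem A of Ref. [11], applied in the angles $\theta/2$ and with the iteration started from a small loss of width. A statement with arbitrary loss is Theorem 1 of Ref. [12]. The iteration preserves the symmetries of $\mathcal H$, so $S_\omega$ and $\psi_\omega$ are odd and $\pi$-periodic in each angle.

Given $\eta,E_{\min}>0$, the Lipschitz bounds allow us to choose the frequency set so that the following hold for small $\kappa$.

* The points $J_\omega$ fill $\{E_{\min}\le D\le1\}$ up to area $\eta$.
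* For $E\in[E_{\min}/2,1]$, the first actions of the tori with $E_\omega=E$ fill $[0,e^{-1}(E)]$ up to length $\eta$, and $\omega$ is a Lipschitz function of that action. The same holds for the second action on its range.

We identify the product eigenfunction with labels $\mu=(\mu_1,\mu_2)$ with $e^{i\mu\cdot\theta}$, and extend $P$ by zero to the remaining $\mu\in(\mathbb Z+\frac12)^2$. For positive actions, this identification is microlocally a Fourier integral operator quantizing the action-angle map [13]. Each torus defines an orthonormal basis
$$f_\mu^\omega=e^{i\mu\cdot\theta}e^{iT/h}\beta,\qquad T=S_\omega+(h\mu-J_\omega)\cdot\psi_\omega,\qquad \beta=\det(1+\psi_\omega')^{1/2}.$$
The Fourier coefficients of $f_\mu^\omega$ are real, and they lie in a single parity class. Shifting the contour gives
$$|\langle f_{\mu'}^{\omega'},f_\mu^\omega\rangle|\le C\exp\big[-\sigma'|\mu-\mu'|+C\lambda|\omega-\omega'|(h^{-1}+|\mu|)\big]. \tag{5}$$
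The same bound holds for the overlap with $e^{i\mu'\cdot\theta}$, with $|\omega-\omega'|$ replaced by 1.

**Lemma 2.** *Put $E_\mu=E_\omega+\omega\cdot(h\mu-J_\omega)$ and $t_\mu=h+|h\mu-J_\omega|$. There is $\delta>0$ such that, for small $\kappa$, for $|h\mu-J_\omega|\le\delta$ and for all $\mu'$,*
$$|\langle f_{\mu'}^\omega,(P-E_\mu)f_\mu^\omega\rangle|\le Ct_\mu^2e^{-\sigma'|\mu-\mu'|}. \tag{6}$$

The proof is in Appendix B.

## III. DISTRIBUTION OF THE NUMBER OF NODAL DOMAINS

### A. Main result

Take any orthonormal basis of real eigenfunctions of $H$, ordered by energy.

**Theorem.** *For every $\epsilon>0$ there is $k_0>0$ such that, for every $k$ with $0<|k|<k_0$ and almost every $\alpha\in\mathcal A$,*
$$\limsup_{M\to\infty}\frac1M\,\#\{i\le M:\ N_i>\epsilon i\}\le\epsilon .$$

Courant's bound $N_i\le i$ then gives
$$\lim_{k\to0,\;k\ne0}\ \operatorname*{ess\,sup}_{\alpha\in\mathcal A}\ \limsup_{M\to\infty}\frac1M\sum_{i\le M}\frac{N_i}{i}=0. \tag{7}$$
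For the product eigenfunctions at $k=0$, the same mean is the average of $I_1I_2/\mathrm{area}\{D\le D(I)\}$ [1]. This equals $\pi^2/[12\,\Gamma(3/4)^4]\approx0.365$. Each parity class has density $1/4$, so the theorem also holds within the symmetry class used in Ref. [3].

We shall prove the following statement, in which $C$ depends only on $\mathcal A$.

(∗) *For small $k\neq0$, almost every $\alpha$ and small $h$, all but $C\epsilon h^{-2}$ of the eigenfunctions with $E\le1$ have at most $C\epsilon h^{-2}$ nodal domains.*

To deduce the theorem, choose $h$ so that the $M$th eigenvalue of $P$ is 1. Then $M\asymp h^{-2}$ by Weyl's law. Discard the levels $i\le\sqrt\epsilon M$, and rename $C\sqrt\epsilon$ as $\epsilon$.

The parameters are chosen in this order.

1. Choose a compact set $\mathcal K\subset\{I_1,I_2>0,\ D<1\}$ omitting area at most $\epsilon$, and put $E_{\min}=\min_{\mathcal K}D$.
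2. Choose $X$ with $\{V\le2\}\subset(-X,X)^2$ for all small $k$. Choose a thin rectangle $\mathcal D=\{|\mathrm{Re}\,z|<X+1,\ |\mathrm{Im}\,z|<\rho_0\}$ and $\sigma<\pi/2$ so that $s(z,J_1)\le\sigma$ on $\overline{\mathcal D}$ for all $J\in\mathcal K$. Require the same for the $y$ oscillator.
3. Choose $\eta\le\epsilon$ small enough for Sec. III E, and then the frequency set.
4. Take $k$ small, and finally $h$ small.

### B. Eigenfunctions belonging to one torus

Call an eigenfunction $u$ *regular* if its eigenvalue $E$ is simple, lies at distance at least $h^{20}$ from the rest of the spectrum, and
$$u=\pm f_\mu^\omega\,(1+O(h))+O(h^\infty),\qquad E=E_\omega+O(h), \tag{8}$$
for some $\omega,\mu$ with $J_\omega\in\mathcal K$ and $|h\mu-J_\omega|\le h$. The factor $1+O(h)$ is holomorphic in a fixed neighborhood of the real angles. The last error in $u$ is measured in $L^2$, and is also locally uniform in $(x,y)$ by elliptic regularity.

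**Proposition 1.** *For small $k$, almost every $\alpha$ and small $h$, all but $C\epsilon h^{-2}$ of the eigenfunctions with $E\le1$ are regular.*

The proof is in Appendix C. This is the only place where values of $\alpha$ are excluded.

### C. The region covered by the torus

Let $R=(-a_1,a_1)\times(-a_2,a_2)$ be the projection of the unperturbed torus with actions $J_\omega$. Let $R'$ be the closed rectangle obtained by removing a margin $\eta$. Over $R'$ the perturbed torus consists of four analytic graphs $p=\pm\nabla W_+$ and $p=\pm\nabla W_-$, where
$$\nabla W_\pm=(p_1(x),\pm p_2(y))+O(\lambda)$$
and $p_1,p_2>0$ are the unperturbed momenta. By stationary phase, Eq. (8) gives, uniformly on $R'$,
$$u=2A_+\cos\Theta_++2A_-\cos\Theta_-+O(h),\qquad \Theta_\pm=W_\pm/h+g_\pm . \tag{9}$$
The functions $g_\pm$ have bounded derivatives, and $A_\pm^2>0$ is the density of the invariant measure on the corresponding sheet. Thus
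$$|\nabla W_\pm|^2=E_\omega-V,\qquad \mathrm{div}(A_\pm^2\nabla W_\pm)=0. \tag{10}$$
At $k=0$ the amplitudes are equal, and Eq. (9) describes a checkerboard. Any small coupling destroys this equality.

**Lemma 3.** *For small $k\ne0$ and every torus, the analytic function $A_+-A_-$ does not vanish identically.*

The proof is in Appendix D.

Where $A_+>A_-$, the function $u$ has sign $(-1)^n$ along the whole curve $\Theta_+=n\pi$. The cells of the checkerboard are therefore joined into diagonal chains, as observed numerically in Ref. [3]. For related observations on superpositions of plane waves, see Ref. [14].

### D. The region not covered by the torus

The allowed region $\{V\le E\}$ extends beyond $R$, and Eq. (8) gives no information on the sign of $u$ there. We control this part by bounding the tunneling to other tori.

**Proposition 2.** *Let $u$ be regular, with torus action $J$. For small $k$ and $h$,*
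$$|u(z,y)|\le e^{[\Phi(z,J_1)+3\eta]/h}\qquad(z\in\overline{\mathcal D},\ y\in\mathbb R). \tag{11}$$
*The analogous bound holds with the variables exchanged.*

The proof is in Appendix E. Jensen's formula converts such a growth bound into a bound on real zeros, as in Ref. [15]. Here the zeros lying under the torus use up almost the whole allowance.

**Lemma 4.** *There is $\eta'>0$, depending only on $\epsilon$, $\mathcal K$, $\mathcal D$, with the following property. Let $J\in\mathcal K$, and let $f$ be entire with $|f|\le e^{[\Phi(\cdot,J_1)+\eta']/h}$ on $\overline{\mathcal D}$. Suppose that $|f(x_0)|\ge e^{-\eta'/h}$ at some real $x_0$ with $|x_0|\le a_1/2$. Suppose also that each interval $U\subset(-a_1,a_1)$ contains at least $(\int_Up_1\,dx-\eta')/(\pi h)$ zeros of $f$. Then $f$ has at most $\epsilon/h$ real zeros with $a_1\le|x|\le X$.*

*Proof.* Let $G$ be the Green function of $\mathcal D$ with pole $x_0$. Apply the Poisson–Jensen formula to $\log|f|$ and to $\Phi$. By Eq. (2) and $\Phi(x_0,J_1)=0$,
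$$h\sum_{f(z)=0}G(z)\le\frac1\pi\int_{-a_1}^{a_1}Gp_1\,dx+2\eta'.$$
Approximate $G$ from below on $(-a_1,a_1)$ by step functions. The zeros in that interval then account for the whole integral, up to an error which tends to zero uniformly with $\eta'$. Since $G\ge c$ on $[-X,X]$, the claim follows. ∎

### E. Counting the nodal domains

Fix $k\neq0$ and an $\alpha$ for which Proposition 1 holds. It suffices to bound the nodal count along a sequence of regular eigenfunctions with $h\to0$. By compactness we may assume that their tori converge. The sets below are constructed from the limit torus. They do not depend on $h$, but they and the constants in $O(\cdot)$ may depend on $k$.

By Lemma 3, the set $\{A_+=A_-\}$ is closed and has measure zero. Choose finitely many small closed grid squares in $R'$ on which $A_+\ne A_-$, omitting area at most $\eta^2$. On each square suppose that $A_+>A_-$; the other case is symmetric.

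By Eq. (9) there is $\tau>0$ such that $(-1)^nu$ is bounded below by a positive constant on each *band* $|\Theta_+-n\pi|\le\tau$. A square contains $O(1/h)$ bands. Each is connected, because $\Theta_+$ is strictly monotone in both variables. These statements remain true for slightly enlarged squares.

Call an ordinate $y$ with $|y|<a_2-\eta$ *good* if the squares cover its horizontal section of $R'$ up to length $\eta$. The other ordinates in $(-a_2,a_2)$ have measure at most $3\eta$. On a good line, $u$ changes sign between consecutive bands, and $\partial_xW_\pm=p_1+O(\lambda)$. Together with Eq. (11), this verifies the hypotheses of Lemma 4 when $\eta$ is a small multiple of $\eta'$. Hence
$$u(\cdot,y)\ \text{has at most }\epsilon/h\text{ zeros in }a_1\le|x|\le X\quad\text{for every good }y. \tag{12}$$
The same holds with the variables exchanged.

Cover the plane by the following open sets:

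* (a) the enlarged squares;
* (b) the interior of $\{a_1<|x|<X,\ y\text{ good}\}$, and its counterpart with the variables exchanged;
* (c) the set $\{V>E+\eta\}$;
* (d) a set of area at most $C\eta$ containing the remainder.

Such a set (d) exists because $V\ge E-O(\lambda)$ in the corners $|x|\ge a_1$, $|y|\ge a_2$.

We now localize as in Ref. [4]. Take a subordinate partition $\sum\chi_j^2=1$. For a nodal domain $\Omega$ we have $\int_\Omega[h^2|\nabla u|^2+(V-E)u^2]=0$. By the IMS localization formula, at least one function $g=\chi_ju1_\Omega\ne0$ satisfies
$$h^2\int|\nabla g|^2\le\int\big(E-V+O(h^2)\big)g^2 . \tag{13}$$
Assign $\Omega$ to the corresponding set.

*Case (a).* We claim that $\Omega$ meets a band. Otherwise $g$ is supported between the bands. Between the $n$th band and the next, put
$$\xi=\cos\big[\nu(\Theta_+-(n+\tfrac12)\pi)\big],\qquad \nu=\frac{\pi}{\pi-\tau}>1.$$
This function has a positive lower bound there, and Eq. (10) gives $-h^2\Delta\xi/\xi=\nu^2(E-V)+O(h)$. The inequality $\int|\nabla g|^2\ge\int(-\Delta\xi/\xi)g^2$ then contradicts Eq. (13), since $E-V$ is bounded below on the square. Each band lies in one nodal domain, so $O(1/h)$ domains are assigned to the squares.

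*Case (b).* By Eq. (13) and the Poincaré inequality on vertical lines, the part of $\Omega$ in this set projects onto a set of ordinates of measure at least $ch$. By Eq. (12), each good line meets at most $\epsilon/h+2$ domains within the set. Integrating in $y$ shows that at most $C\epsilon h^{-2}$ domains are assigned to it.

*Case (c).* Equation (13) is impossible.

*Case (d).* By the Faber–Krahn inequality, $\Omega$ occupies area at least $ch^2$ of this set. At most $C\eta h^{-2}$ domains are assigned to it.

The constants in cases (b) and (d) depend only on $\mathcal A$. Adding the contributions and using Proposition 1 proves (∗), and hence the theorem. ∎

## IV. SUMMARY

We have shown that the reduction of the nodal count found in Ref. [3] persists in the high-energy limit at fixed coupling, and that it becomes complete as the coupling tends to zero. For small $k\ne0$ and almost every $\alpha$, the mean of $N_i/i$ lies below any prescribed positive number, including the percolation value, whereas it is 0.365 at $k=0$.

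The proof gives no explicit value of $k_0$. It does not decide whether a particular mass ratio, such as the value 1.01 of Ref. [3], belongs to the exceptional null set. It also leaves open whether most levels have $N_i=o(i)$ at one fixed coupling.

## APPENDIX A: MATRIX ELEMENTS OF THE QUARTIC OSCILLATOR

We use Landau's contour method [16]. Let $Y(z,e)$ solve $-h^2Y''+(z^4-e)Y=0$ and decay along the positive real axis. Write $Y=Q+Q^*$, where $Q$ decays along $\arg z=\pi/3$ and $Q^*(z,e)=\overline{Q(\bar z,\bar e)}$. These solutions are holomorphic in $e$ near $e(I_0)$. Their Wronskian is imaginary for real $e$, and we normalize $Y$ so that it is independent of $e$.

On compact subsets of the closed first quadrant that avoid the cuts, WKB theory and the connection formula [10] give
$$Y=(z^4-e)^{-1/4}e^{\zeta/h}(1+O(h)),\qquad YQ=c_0(z^4-e)^{-1/2}(1+O(h^2)),$$
with $c_0=\pm i$. The product has no first-order term, because that term cancels in $Y'/Y-Q'/Q$. Cauchy's estimate in $e$ yields
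$$Y(z,e)Q(z,e')=\frac{c_0\,e^{[\zeta(z,e)-\zeta(z,e')]/h}}{(z^4-e)^{1/4}(z^4-e')^{1/4}}\big(1+O(h^2+h|e-e'|)\big). \tag{A1}$$
The condition that $Q+Q^*$, or its derivative, vanish at $z=0$ is the Bohr–Sommerfeld rule with a holomorphic error $O(h^2)$. Solving it defines $e(I;h)$ for each parity.

Let $\mu\le\mu'$ have the same parity, with $h\mu'$ near $I_0$. Let $\Gamma$ be the arc, in the first quadrant, of a level curve of $s(\cdot,I_0)$ with level in $(\sigma',\pi/2)$. It runs from a point $i\tau_1$ to a real point $x_1>a$. By Eq. (2) and the monotonicity of $s$,
$$\Phi(z,h\mu')-\Phi(z,h\mu)\ge\sigma'h(\mu'-\mu)\quad\text{on }\Gamma. \tag{A2}$$
Scale $Q$ so that $\phi_{\mu'}=2\,\mathrm{Re}\,Q_{\mu'}$ on the real axis. We claim that
$$X_{\mu'\mu}=4\,\mathrm{Re}\int_\Gamma z^2\phi_\mu Q_{\mu'}\,dz+O(e^{-c/h-\sigma'(\mu'-\mu)}). \tag{A3}$$

The part $x>x_1$ of the real integral is covered by the error term, by Eqs. (3) and (A2) and because $\Phi(x_1,h\mu')<0$. Deform $[0,x_1]$ into $[0,i\tau_1]\cup\Gamma$.

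Write $Q_{\mu'}=(\frac12+it)\phi_{\mu'}+i\chi$, where $t$ is real and $\chi$ is a real solution of the opposite parity. On the imaginary axis $\mathrm{Im}(Q_{\mu'}/\phi_{\mu'})=t$, and only the term containing $t$ contributes to the real part of the integral. Evaluation at $i\tau_2$, with $\tau_1<\tau_2<a$, gives $|t|\le Ce^{-2\Phi(i\tau_2,h\mu')/h}$. Since $\Phi(i\tau,h\mu')$ increases strictly for $0<\tau<a$, Eqs. (3) and (A2) bound this contribution as well. This proves Eq. (A3).

The same formula without $z^2$, for $\mu=\mu'$, determines the normalization constants up to $O(e^{-c/h})$. Define $X_j(I;h)$ by the resulting normalized contour integral, with $e,e'=e(I\mp hj/2;h)$ and with the real part replaced by its holomorphic continuation.

The exponent in Eq. (A1) is then $ij\theta(z,I)+O(h^2(1+j)^3)$, and $dz/\sqrt{z^4-e}$ is proportional to $d\theta$. The prefactors and normalization constants are symmetric in $e,e'$, so they differ from their values at $I$ by a relative error $O(h^2(1+j)^2)$. The leading term is the Fourier integral of $x^2$. For small $\rho$, a decrease of $\sigma'$ absorbs the powers of $j$. This proves the second part of Lemma 1.

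For Eq. (4), rescale so that $h\mu'=1$. If $h(\mu'-\mu)\le\rho/2$, use the result just proved. Otherwise use Eqs. (3), (A2) and (A3), and absorb the powers of $h$ by decreasing $\sigma'$. The finitely many pairs with small $\mu'$ affect only the constant.

## APPENDIX B: PROOF OF LEMMA 2

We use the standard truncation of analytic symbols [17]. By Lemma 1, for $h\mu'$ near $J=J_\omega$ we have in the strip
$$Pe^{i\mu'\cdot\theta}=\big[b(\theta,h\mu')+O(e^{-c/h})\big]e^{i\mu'\cdot\theta},\qquad b=\mathcal H+\frac h{2i}\partial_\theta\!\cdot\!\partial_I\mathcal H+O(h^2).$$
For small $\delta$, the symbol $b$ is bounded and holomorphic in a polydisc of fixed radius $\rho$ about $h\mu$.

The Fourier coefficients of $F=e^{iT/h}\beta$ satisfy $|\hat F_l|\le Ce^{C\lambda/h-\sigma'|l|}$. Replace $b(\theta,h\mu+hl)$ by its Taylor polynomial $\sum b_\nu(\theta)(hl)^\nu$ of degree $n=\lfloor c_1/h\rfloor$, where $|b_\nu|\le C\rho^{-|\nu|}$.

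For $|hl|\le\rho/4$ the error is $O(2^{-n})$. For larger $l$ the polynomial is at most $Ce^{Cc_1|l|/\rho}$, and Eq. (4) controls the action of $P$. Thus, for small $c_1$ and then small $\lambda$, on a slightly narrower strip,
$$e^{-i\mu\cdot\theta-iT/h}Pf_\mu^\omega=\sum_{|\nu|\le n}b_\nu\,(-i\partial_\xi)^\nu\Big[e^{i[T(\theta+h\xi)-T(\theta)]/h}\beta(\theta+h\xi)\Big]_{\xi=0}+O(e^{-c/h}).$$

The bracket equals
$$e^{i\nabla T\cdot\xi}\Big(\beta+h\,\xi\cdot\nabla\beta+\tfrac{ih}2\beta\,\xi\cdot T''\xi\Big)+O\big(h^2(1+|\xi|)^4e^{C\lambda|\xi|}\big).$$
Apply Cauchy's estimate on the circles $|\xi_l|=4(1+\nu_l)/\rho$. The remainder contributes at most $Ch^2\sum_\nu(1+|\nu|)^4\,4^{-|\nu|}e^{C\lambda|\nu|}=O(h^2)$. The other terms sum to
$$\mathcal H(\theta,\Xi)\beta+\frac hi\Big(\mathcal Y\cdot\nabla\beta+\tfrac12\beta\,\mathrm{div}\,\mathcal Y\Big)+O(h^2),$$
where
$$\Xi=J+\nabla S_\omega+(1+\psi_\omega')^{\mathsf T}(h\mu-J),\qquad \mathcal Y=\partial_I\mathcal H(\theta,\Xi).$$

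At $h\mu=J$ we have $\mathcal H=E_\omega$ and $(1+\psi'_\omega)\mathcal Y=\omega$. The transport term vanishes there, because $\beta^2d\theta$ is invariant. Taylor expansion in $h\mu-J$ therefore gives $Pf^\omega_\mu=(E_\mu+r_\mu)f^\omega_\mu$, with $r_\mu$ holomorphic and $O(t_\mu^2)$ in the strip. The matrix elements in Eq. (6) are the Fourier coefficients of $r_\mu$ in the variable $\vartheta$, which proves the bound.

## APPENDIX C: PROOF OF PROPOSITION 1

### 1. Nearly degenerate levels

Fix $k$. Let $\mathcal E_n(\alpha)$ be the eigenvalues of $H$, and $B=\partial_\alpha H=p_y^2/2$. The sum $T_n=\sum_{i\le n}\mathcal E_i$ is concave in $\alpha$, being an infimum of affine functions, and $0\le T_n'\le Cn^2$. Hence $-T_n''$ is a positive measure of mass at most $Cn^2$ near $\mathcal A$.

By the weak maximal inequality and the Borel–Cantelli lemma, for almost every $\alpha$ the local maximal function of this measure is at most $n^4$ for all large $n$. Fix such an $\alpha$. We also omit the countably many points at which distinct analytic eigenvalue branches cross. Then $B$ compresses to a scalar on each eigenspace.

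If $\mathcal E_n<\mathcal E_{n+1}$, second-order perturbation theory gives
$$-T_n''=2\sum_{i\le n<j}\frac{|B_{ij}|^2}{\mathcal E_j-\mathcal E_i}.$$
Therefore $|B_{ij}|\le j^2|\mathcal E_j-\mathcal E_i|^{1/2}$ for large $i<j$.

The gap $d_n=T_{n+1}-2T_n+T_{n-1}$ satisfies $0\le d_n(\alpha+t)\le d_n+d_n't+Cn^4t^2$ for small $|t|$. Taking $|t|=\sqrt{d_n}/n^2$ gives, for $d_n\le1$,
$$|B_{n+1,n+1}-B_{nn}|=|d_n'|\le Cn^2\sqrt{d_n}.$$

Now divide the spectrum of $P$ into *clusters* by cutting at every gap of length at least $h^{20}$. A cluster in $[c,1]$ has $O(h^{-2})$ members and width $O(h^{18})$. After rescaling, the two bounds above show that $-h^2\partial_y^2$, compressed to the span of a cluster, is a scalar up to $O(h^3)$.

### 2. Quasimodes

For each lattice square of side $h$ that contains some $J_\omega\in\mathcal K$, let $h\mu$ be its center and choose one such $\omega$. There are at least $(|\mathcal K|-\eta)h^{-2}$ such squares.

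Compress $P$ to the vectors $f_{\mu'}^\omega$ with $|\mu'-\mu|\le L=h^{-1/10}$. The numbers $E_{\mu'}$ differ from $E_\mu$ by at least $ch|\mu'-\mu|^{-2}$. By Eq. (6), the rest of the matrix is $O(h^2L^2)$, also after conjugation by the weight $e^{c|\mu'-\mu|}$.

Since $hL^4\to0$, a Neumann series gives a real normalized eigenvector $q_\mu$, with eigenvalue $\tilde E_\mu=E_\mu+O(h^2)$, whose components at $\mu'\ne\mu$ are $O(he^{-c|\mu'-\mu|})$. Consequently
$$q_\mu=f_\mu^\omega(1+O(h)),\qquad \|(P-\tilde E_\mu)q_\mu\|\le e^{-cL}.$$
Up to $O(h^\infty)$, the vector $q_\mu$ thus lies in the span of a single cluster.

### 3. At most one quasimode per cluster

Since $q_\mu$ is a Lagrangian state, $\langle q_\mu,-h^2\partial_y^2q_\mu\rangle=B_\omega+O(h)$, where $B_\omega$ is the torus average of $p_y^2$. At $k=0$ the virial theorem gives $B_\omega=\frac23\alpha^{2/3}e(J_2)$. The map $\omega\mapsto(E_\omega,B_\omega)$ is therefore bi-Lipschitz for small $k$.

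Suppose that $q_\mu$ and $q_{\mu'}$, with $\mu\neq\mu'$ and frequencies $\omega,\omega'$, belong to the same cluster. Step 1 gives $|\omega-\omega'|\le Ch$, and so $|\mu-\mu'|\le C$.

Expand $\mathcal H(\theta,J_{\omega'}+\nabla S_{\omega'})=E_{\omega'}$ about the first torus, and average over its invariant measure. Time derivatives of periodic functions average to zero, which leaves
$$E_{\omega'}-E_\omega=\omega\cdot(J_{\omega'}-J_\omega)+O(h^2).$$
Hence $|\tilde E_\mu-\tilde E_{\mu'}|=h|\omega\cdot(\mu-\mu')|+O(h^2)\ge ch$. This exceeds the width of a cluster, a contradiction.

Among the clusters containing a quasimode, let $n_1$ consist of one level and $n_2$ of several. By Step 2 and Weyl's law,
$$n_1+n_2\ge(|\mathcal K|-\eta)h^{-2},\qquad n_1+2n_2\le\#\{E\le1\}\le(|\mathcal K|+2\epsilon)h^{-2}.$$
Thus all but $C\epsilon h^{-2}$ levels form one-level clusters containing a quasimode. Their eigenfunctions are regular.

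## APPENDIX D: INEQUALITY OF THE TWO AMPLITUDES

Suppose that $A_+=A_-=A$. Put $U=E_\omega-V$ and $w_{1,2}=(W_+\pm W_-)/2$. By Eq. (10), these are orthogonal coordinates near the origin. The metric is $h_1^2dw_1^2+h_2^2dw_2^2$, with $h_1^{-2}+h_2^{-2}=U$.

The transport equations give $A^2h_1/h_2=m_1(w_1)$ and $A^2h_2/h_1=m_2(w_2)$. In the coordinates $d\xi_l=\sqrt{m_l}\,dw_l$ the metric becomes $\Lambda(d\xi_1^2+d\xi_2^2)$, and
$$\Lambda U=1/m_1+1/m_2.$$
So $z=x+iy$ is a holomorphic function of $\xi=\xi_1+i\xi_2$, with $\Lambda=|dz/d\xi|^2$, and $\partial_\xi^2(\Lambda U)$ is real.

Write $F=(dz/d\xi)^2=\sum F_nz^n$, where $F_0\ne0$. The condition becomes the fixed-energy form of Darboux's separability equation [18]:
$$\mathcal L=\partial_z(2F\,\partial_zU+F'U)\quad\text{is real.}$$

Expand $V=\sum_lv_lz^l\bar z^{4-l}$. Then
$$16v_4=1+\alpha^2+\kappa,\qquad 16v_2=6(1+\alpha^2)-2\kappa,$$
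and both are positive. The coefficient $\mathcal L_{n,m}$ of $z^n\bar z^m$ vanishes for $m\ge5$. By reality it also vanishes for $n\ge5$. Direct expansion gives
$$\mathcal L_{n,2}=-(n+1)(n+4)v_2F_n,\qquad \mathcal L_{n,0}=(n+1)\big[(n+2)E_\omega F_{n+2}-(n+6)v_4F_{n-2}\big].$$

The first formula yields $F_n=0$ for $n\ge5$. The second, with $n=6$, then yields $F_4=0$. Finally, $\mathcal L_{2,0}=\overline{\mathcal L_{0,2}}$ reads $6v_4F_0=v_2\bar F_0$. Thus $6v_4=v_2$, which means $\kappa=0$. This proves Lemma 3.

## APPENDIX E: DECAY ACROSS THE INVARIANT TORI

Let $u$ be regular, with energy $E$ and torus action $J^0$. Denote its coefficients in the product basis by $u_\mu$.

### 1. Localization in energy

Let $D_\mu$ be the uncoupled eigenvalues. Put $\Sigma=\{\mu:|D_\mu-E|\le\lambda\}$ and $d(\mu)=\mathrm{dist}(\mu,\Sigma)$. For a weight $g$ whose Lipschitz constant is at most a fixed number less than $\sigma'$,
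$$\|e^gu\|\le C\|1_\Sigma e^gu\|. \tag{E1}$$

This is a Combes–Thomas estimate [19]. For bounded $g$, Eq. (4) shows that $(D+1)^{-1/2}e^gx^2y^2e^{-g}(D+1)^{-1/2}$ is bounded uniformly. Off $\Sigma$ we have $|D_\mu-E|\ge c\lambda(D_\mu+1)$. The eigenvalue equation then gives $\|1_{\Sigma^c}f\|\le C\lambda\|f\|$ for $f=(D+1)^{1/2}e^gu$, which implies Eq. (E1). Unbounded weights follow by truncation.

### 2. Tail norms

For a torus with $E_\omega=E$, let $v_\mu=\langle f_\mu^\omega,u\rangle$. For bounded $h\ell$ define
$$Z_\omega(\ell)=\|w(\mu_1-\ell)\,v_\mu\|_{\ell^2},\qquad w(t)=\min(1,e^{\sigma t}).$$
Let $Z_0$ be the same quantity in the product basis. These norms are nonincreasing in $\ell$. They satisfy $Z(\ell+t)\ge e^{-\sigma t}Z(\ell)$ for $t\geq0$, and $Z\ge e^{-C/h}$.

By Eq. (5) and Eq. (E1) with $g=c\,d$, the coefficients with $|\mu|\ge R_1/h$ are negligible compared with $e^{-C/h}$ when $R_1$ is large. Applying Eq. (5) to the other coefficients gives
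$$Z_{\omega'}(\ell)\le h^{-C}e^{C\lambda|\omega-\omega'|/h}Z_\omega(\ell),\qquad Z_0(\ell)\le e^{C\lambda/h}Z_\omega(\ell). \tag{E2}$$

Fix $\omega$ and abbreviate
$$J=J_\omega,\quad Z=Z_\omega,\quad \ell_0=J_1/h,\quad \mathcal B=\{|h\mu-J|\le\delta\},\quad G_\mu=e^{C\lambda(1/h+|\mu|)}.$$
Use Eq. (E1) with $e^g=w(\mu_1-\ell_0)e^{cd(\mu)}$, followed by Eqs. (5) and (E2). This gives
$$|v_\mu|\le G_\mu e^{-cd(\mu)}Z(\ell_0)/w(\mu_1-\ell_0).$$

The shell $\Sigma$ crosses the line $\mu_1=\ell_0$ transversally, and only near $J/h$. For $\lambda\ll\delta$ and $\mu\notin\mathcal B$ we therefore have $|\mu_1-\ell_0|+d(\mu)\ge c|\mu-J/h|$. Since $\sigma'>\sigma$, for small $\lambda$ we obtain
$$\sum_{\mu\notin\mathcal B}G_\mu e^{-\sigma'|\mu_1-\ell_0|}|v_\mu|\le e^{-c/h}Z(\ell_0). \tag{E3}$$

### 3. Crossing one torus

Assume that $J_1\ge J_1^0+C\lambda$. Put $L=h^{-1/10}$ and $L_0=\log^2h$. We show that
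$$Z(\ell_0+L)\le e^{-\sigma L+CL_0}Z(\ell_0). \tag{E4}$$

Call $\mu\in\mathcal B$ *resonant* if $0\le\mu_1-\ell_0\le2L$ and $|E-E_\mu|\le Kt_\mu^2$. Here $K$ is a large constant, and $\delta$ is decreased so that $K\delta$ is small.

For a resonant site, $j=\mu-J/h$ satisfies $|\omega\cdot j|\le Kh(1+|j|)^2\le 2K\delta(1+|j|)$. This forces $|j|\le CL$, and then $|\omega\cdot j|\le ChL^2$. By the Diophantine condition there is at most one resonant site.

Let $\ell_0\le\ell\le\ell'\le\ell_0+L$, and suppose that no resonant site has $\ell\le\mu_1\le\ell'+L_0$. Let $\Pi$ project onto the $f_\mu^\omega$ with $\mu_1\ge\ell'$, and put
$$m=\|1_{\mathcal B}\,e^{-\sigma|\mu_1-\ell'|}v_\mu\|.$$

For $\mu\in\mathcal B$ with $\ell\le\mu_1\le\ell'+L_0$, the eigenvalue equation and Eq. (6) give
$$|v_\mu|\le\frac CK\sum_{\mu'}e^{-\sigma'|\mu-\mu'|}|v_{\mu'}|.$$
By Young's inequality and Eq. (E3), these sites contribute at most $m/2+e^{-c/h}Z(\ell_0)$ to $m$. Estimating the sites to their left and right directly, we find
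$$m\le2e^{-\sigma(\ell'-\ell)}Z(\ell)+2e^{-\sigma L_0}\|\Pi u\|+e^{-c/h}Z(\ell_0). \tag{E5}$$

We now use the isolation of $E$. The component of $\Pi u$ orthogonal to $u$ has norm $\|\Pi u\|\,\|(1-\Pi)u\|$. By Eqs. (5) and (8) and the assumption on $J_1$, the second factor is at least $1/2$. Hence
$$\tfrac12h^{20}\|\Pi u\|\le\|(P-E)\Pi u\|=\|[P,\Pi]u\|\le h^{-C}m+e^{-c/h}Z(\ell_0). \tag{E6}$$
For the last step, note that the commutator only connects opposite sides of $\mu_1=\ell'$. Its columns in $\mathcal B$ are bounded by Eq. (6). Its other entries are at most $G_\mu e^{-\sigma'|\mu-\mu'|}$ by Eqs. (4) and (5), and Eq. (E3) applies to them.

Since $e^{-\sigma L_0}=O(h^\infty)$, Eqs. (E5) and (E6) bound both $m$ and $\|\Pi u\|$ by $h^{-C}e^{-\sigma(\ell'-\ell)}Z(\ell)$. The terms $e^{-c/h}Z(\ell_0)$ are absorbed because $L=o(1/h)$. The remaining sites with $\mu_1<\ell'$ are covered by the definition of $Z(\ell)$ and by Eq. (E3). Thus
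$$Z(\ell')\le h^{-C}e^{-\sigma(\ell'-\ell)}Z(\ell).$$
Apply this on each side of the possible resonant site, skipping an interval of length $L_0+2$ by monotonicity. This proves Eq. (E4).

### 4. Crossing all the tori

Start with the first torus of energy $E$ whose first action is at least $J_1^0+C\lambda$. At each step, pass to the first torus whose first action is larger by at least $hL$. The intervals of length $hL$ starting at these actions cover all the subsequent KAM actions. At least
$$(I-J_1^0-\eta-C\lambda)/(hL)-2$$
steps are therefore completed before the action exceeds a given $I\le e^{-1}(E)$.

Each step gains the factor in Eq. (E4). By Eq. (E2), the changes of basis cost $e^{[C\lambda+o(1)]/h}$ in total, because $\sum|\omega-\omega'|\le C$ and there are $O(1/(hL))$ steps. The factors $e^{CL_0}$ cost $e^{o(1)/h}$. As $\sigma<2$, for small $\lambda$ and $h$ we obtain
$$\|1_{h\mu_1\ge I}\,u\|\le e^{[2\eta-\sigma(I-J_1^0)]/h}.$$

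On $\Sigma$ we have $h\mu_1\le e^{-1}(E)+O(\lambda)$. A last application of Eq. (E1) now gives, for every $\mu$,
$$|u_\mu|\le\exp\Big[\frac{5\eta}{2h}-\sigma\Big(\mu_1-\frac{J_1^0}h\Big)_+-c\,d(\mu)\Big]. \tag{E7}$$

By Eq. (2), the monotonicity of $s$ and the choice of $\sigma$,
$$\Phi(z,h\mu_1)\le\Phi(z,J_1^0)+\sigma(h\mu_1-J_1^0)_+\qquad(z\in\overline{\mathcal D}).$$
Insert this, together with Eqs. (3) and (E7), into the product expansion of $u(z,y)$. The terms $\sigma(\cdot)_+$ cancel, and the remaining sum over $\mu$ is at most $h^{-C}$. This proves Eq. (11). The proof for the other variable is identical.

## REFERENCES

[1] G. Blum, S. Gnutzmann, and U. Smilansky, Phys. Rev. Lett. **88**, 114101 (2002).

[2] E. Bogomolny and C. Schmit, Phys. Rev. Lett. **88**, 114102 (2002).

[3] H. Aiba and T. Suzuki, arXiv:nlin/0508019.

[4] P. Charron and C. Léna, arXiv:2105.12450.

[5] M. Mukherjee and S. Saha, arXiv:2003.04833; S. Maji, M. Mukherjee, and S. Saha, arXiv:2507.04928.

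[6] T. Beck, M. Gupta, and J. L. Marzuola, arXiv:2204.12009.

[7] Y. Colin de Verdière, Invent. Math. **43**, 15 (1977); V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993).

[8] J. Asch and A. Knauf, arXiv:math-ph/9812006.

[9] S. Gomes and A. Hassell, arXiv:1811.11346.

[10] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chaps. 6, 10 and 11; see also A. Eremenko, A. Gabrielov, and B. Shapiro, arXiv:math-ph/0703049.

[11] J. Pöschel, arXiv:0908.2234.

[12] L. Chierchia and C. E. Koudjinan, arXiv:2010.13243.

[13] Y. Colin de Verdière, Math. Z. **171**, 51 (1980).

[14] M. Ingremeau, arXiv:1612.01911.

[15] J. A. Toth and S. Zelditch, J. Differential Geom. **81**, 649 (2009).

[16] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), Sec. 51.

[17] J. Sjöstrand, Astérisque **95**, 1 (1982).

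[18] G. Darboux, Arch. Néerl. Sci. (2) **6**, 371 (1901).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
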